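# A short proof of the reconstruction theorem for rational G-spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balchin, Barthel and Greenlees proved that rational $G$-spectra, for any compact Lie group $G$, are glued in finitely many steps from local factors indexed by conjugacy classes of subgroups, and that each factor has an algebraic model. We give a short proof. The splitting into local factors comes from the transfer of one finite covering of each orbit $G/H$. Neither the Balmer spectrum nor any topology on the set of subgroups is needed. Dispersibility of the Balmer spectrum, the main input to the original proof, becomes a corollary.

## 1. The theorem

Throughout, $G$ is a compact Lie group, subgroups are closed, spectra are rational, and categories are $\infty$-categories. Write $\mathrm{Sp}_G$ for genuine rational $G$-spectra. Put
$$W_H=N_G(H)/H,\qquad \mathcal B_H=\mathrm{Fun}(BW_H,D(\mathbb Q)).$$
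Let $\Phi^H\colon \mathrm{Sp}_G\to\mathcal B_H$ be the geometric fixed point functor, and let $R_H$ be its right adjoint. The *support*, or geometric isotropy, of $X$ is
$$\operatorname{supp}X=\{(H):\Phi^HX\neq0\}.$$
The *local factor* $\Gamma_H\subseteq\mathrm{Sp}_G$ consists of the spectra with support contained in $\{(H)\}$.

For a compact Lie group $W$ with identity component $W_e$, let $\mathrm{Tors}(W)$ be the category of dg torsion modules over the twisted group ring $H^*(BW_e)[\pi_0W]$, with quasi-isomorphisms inverted. Torsion means that every element is killed by a power of $H^{>0}(BW_e)$.

Given a function $\chi$ from conjugacy classes of subgroups to $[n]=\{0,\dots,n\}$, put
$$\mathcal B_i=\prod_{\chi(H)=i}\mathcal B_H,\qquad \Phi_i=(\Phi^H)_{\chi(H)=i}\colon\mathrm{Sp}_G\to\mathcal B_i .$$
Such products always run over conjugacy classes. The right adjoint of $\Phi_i$ is $R_iY=\prod_{\chi(H)=i}R_HY_H$. For $S\subseteq[n]$, let $I_S$ be the poset of subsets $T\supseteq S$ of $[n]$ with $\max T=\max S$.

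**Theorem** (Balchin–Barthel–Greenlees [BBG]).

1. *For every $H$ there are symmetric monoidal equivalences*
$$\Gamma_H\simeq\mathcal B_H\simeq \mathrm{Sp}^{\mathrm{free}}_{W_H}\simeq\mathrm{Tors}(W_H).$$
2. *The points of the Balmer spectrum of finite rational $G$-spectra are the conjugacy classes of subgroups. Dimension and rank are finite dispersions of it (defined in §7).*
3. *Let $\chi$ be dimension, rank, or any other finite dispersion, with values in $[n]$. Then $\mathrm{Sp}_G$ is*
   - (a) *an iterated recollement of $\mathcal B_0,\dots,\mathcal B_n$;*
   - (b) *the right-lax limit of a left-lax diagram $i\mapsto\mathcal B_i$ on $[n]$, with transition functors $\Phi_jR_i$ for $i<j$;*
   - (c) *the limit of a punctured cube of stable categories and exact functors,*
$$\mathrm{Sp}_G\simeq\lim_{\varnothing\ne S\subseteq[n]}\mathrm{Fun}\Big(I_S,\prod_{\chi(H)=\max S}\mathrm{Tors}(W_H)\Big).$$

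This is the main theorem of [BBG], in the precise form given by its §§5, 6, 11 and 12. The introduction of [BBG] prints the ring as $H^*(BH_e)[H_d]$; its §12 shows that the Weyl group is meant.

### Previous work

To my knowledge, [BBG] contains the only proof for general $G$. It proceeds as follows.

- It describes the Balmer spectrum as a Priestley space. This uses Greenlees's classification of the primes and their inclusions [G1] and the realization theorem for type functions of Barthel–Greenlees–Hausmann [BGH].
- It proves dispersibility using the Montgomery–Zippin theorem.
- It develops a general decomposition theory from tensor idempotents and the lax limits of Ayala–Mazel-Gee–Rozenblyum [AMR].
- It quotes [G1] and Greenlees–Shipley [GS] for the local factors.

Several pieces were known earlier. For finite $G$ the theorem is the Burnside ring splitting of Greenlees–May [GM, Appendix A]. In [AMR], integral $G$-spectra are stratified with strata $\mathrm{Fun}(BW_H,\mathrm{Sp})$, and it is observed that grouping subgroups by dimension gives a finite reconstruction. The grouped layers do not split as products integrally. Their rational splitting is the essential point of (3).

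### What is new

The new part is a direct proof of that splitting. Lemma 1 constructs, as the cofibre of one explicit self-map of $G/H_+$, a finite spectrum that separates $H$ from all other subgroups of at least its dimension. Proposition 3 uses this spectrum to compute $\Phi^H$ of an infinite product. Together they replace the determination of the Balmer spectrum, Priestley duality, the Montgomery–Zippin theorem and the theory of dispersions.

The self-map is a Burnside ring element of $\pi_0H$, induced up to $G$, so the idea descends from the finite case. Idempotents inflated from a component group are also used, for toral groups, in [G2, §2].

Sections 5 and 6 prove the gluing and algebraization results that [BBG] largely quotes, so that no difficulty is left in a citation. They are condensed forms of known arguments, credited there. Section 7 translates into the language of dispersions, and the reconstruction by dimension or rank does not use it. The other results of [BBG], such as the height formula and the telescope conjecture, are neither used nor reproved.

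## 2. Standard facts

We use the following foundations; see [LMS] and [MNN, §§5–6]. We write $\otimes$ for the smash product and $\mathrm{map}$ for mapping spectra.

**(F1)** $\mathrm{Sp}_G$ is stable and presentably symmetric monoidal, with compact generators $G/K_+$. Put $X^K=\mathrm{map}(G/K_+,X)$. Compact objects, called *finite*, are dualizable.

**(F2)** $\Phi^H$ is symmetric monoidal, preserves colimits, and satisfies $\Phi^H\Sigma^\infty Z\simeq\Sigma^\infty Z^H$ naturally in pointed $G$-spaces $Z$. In particular $\Phi^H(G/H_+)=(W_H)_+$, the free object of $\mathcal B_H$, which corepresents the underlying spectrum.

**(F3)** If $X^K=0$ for all $K\subsetneq H$, then the map
$$X^H\longrightarrow\mathrm{map}((W_H)_+,\Phi^HX)=\Phi^HX$$
induced by $\Phi^H$ is an equivalence. This is isotropy separation: the fibre is $(E\mathcal F_+\otimes X)^H$, where $\mathcal F$ is the family of proper subgroups of $H$.

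A proper subgroup has smaller dimension, or the same dimension and fewer components. So subgroups satisfy the descending chain condition, and no subgroup is conjugate to a proper subgroup of itself.

If $X\ne0$, applying (F3) to a minimal $H$ with $X^H\ne0$ shows that $\operatorname{supp}X\neq\varnothing$. Thus the $\Phi^H$ jointly detect equivalences. Since $\mathbb Q$ is a field,
$$\operatorname{supp}(X\otimes X')=\operatorname{supp}X\cap\operatorname{supp}X'.$$

## 3. The transfer

Call $\chi$ *separating* if for every $H$ there is a finite $G$-spectrum $C_H$ such that
$$(H)\in\operatorname{supp}C_H\subseteq\{(H)\}\cup\{(K):\chi(K)<\chi(H)\}.\tag{$*$}$$

**Lemma 1.** *Dimension is separating. So is rank.*

*Proof for dimension.* Let $L$ run over the proper open subgroups of $H$. There are finitely many, because $\pi_0H$ is finite. Consider the finite $G$-covering
$$p\colon M=\coprod_L G/L\longrightarrow G/H .$$
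Embed $M$ in a representation $V$, so that $M\subseteq G/H\times V$ over $G/H$. Collapsing onto small fibrewise balls around $M$ gives a map $G/H_+\wedge S^V\to M_+\wedge S^V$. Stably this is the transfer $t\colon G/H_+\to M_+$. Define
$$C_H=\operatorname{cofib}\big(G/H_+\xrightarrow{\,t\,}M_+\xrightarrow{\,p\,}G/H_+\big).$$

Taking $K$-fixed points of the collapse map gives the collapse map for the covering $p^K\colon M^K\to(G/H)^K$. Hence, on the homology of each component of $(G/H)^K$, the map $\Phi^K(pt)$ is multiplication by the number of sheets of $p^K$.

If $gH\in(G/H)^K$, then $K'=g^{-1}Kg$ lies in $H$, and the fibre of $p^K$ over $gH$ is $\coprod_L(H/L)^{K'}$. There are two cases to check.

- If $K=H$, then $K'=H$ and every fibre is empty. So $\Phi^H(pt)$ is the zero endomorphism of $(W_H)_+\neq0$, and $\Phi^HC_H\ne0$.
- If $\dim K\ge\dim H$ and $(K)\ne(H)$, then $K'$ is one of the groups $L$, so every fibre is nonempty. So $\Phi^K(pt)$ is a rational equivalence, and $\Phi^KC_H=0$.

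*Proof for rank.* Fix a maximal torus $T$ of $H$, and let $L$ run instead over the proper subgroups of $H$ containing $T$. Again there are finitely many. Indeed, $L=L_eN_L(T)$, the group $L_e$ is determined by its set of roots, and $N_L(T)/T$ lies in the finite group $N_H(T)/T$.

Let $t$ be the Becker–Gottlieb transfer [BG]: collapse onto the Thom space of the fibrewise normal bundle $\nu$ of $M\subseteq G/H\times V$, then include $\nu$ in $M\times V$.

Suppose $\operatorname{rank}K\ge\operatorname{rank}H$. Then each $K'$ contains an $H$-conjugate of $T$. Since $(H/L)^T=N_H(T)L/L$ is finite, the proper submersion $p^K$ is a finite covering, and $\Phi^Kt$ is its usual transfer. The same two cases now apply, with $K'$ being $H$-conjugate to some $L$ in the second. ∎

For example, if $G=H=O(2)$ and $\chi=\dim$, then $M$ has two points. The support of $C_H$ consists of $O(2)$ and its finite dihedral subgroups, and it omits $SO(2)$.

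## 4. The layers

**Lemma 2.** *Let $Y\in\mathcal B_H$.*

- (a) *The counit $\Phi^HR_HY\to Y$ is an equivalence, and $\Phi^KR_HY=0$ for $K\subsetneq H$.*
- (b) *If $C$ is finite and $\Phi^HC=0$, then $C\otimes R_HY=0$.*
- (c) *$\Phi^H\colon\Gamma_H\to\mathcal B_H$ is an equivalence.*

*Proof.* (a) By adjunction,
$$(R_HY)^K=\mathrm{map}\big((G/K)^H_+,\,Y\big).$$
This is $0$ for $K\subsetneq H$, so (F3) applies to $R_HY$ at every subgroup of $H$. At proper subgroups it gives the stated vanishing. At $H$, the adjunction equivalence $(R_HY)^H\simeq Y$ is the equivalence of (F3) followed by the counit. So the counit is an equivalence.

(b) For every $X$ we have
$$\mathrm{map}(X,C\otimes R_HY)=\mathrm{map}\big(\Phi^HX\otimes(\Phi^HC)^\vee,\,Y\big)=0.$$

(c) Let $E$ be the universal $G$-space for the family of subgroups subconjugate to $H$. Thus $E^K$ is contractible for such $K$ and empty otherwise. By (a), $E_+\otimes R_HY$ lies in $\Gamma_H$, and $\Phi^H$ carries it naturally to $Y$. For $X\in\Gamma_H$, the natural maps
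$$X\longleftarrow E_+\otimes X\longrightarrow E_+\otimes R_H\Phi^HX$$
are $\Phi^H$-equivalences between objects of $\Gamma_H$, hence equivalences. So $E_+\otimes R_H(-)$ is inverse to $\Phi^H$. ∎

The equivalence in (c) is the restriction of a symmetric monoidal functor to a tensor ideal. It is therefore symmetric monoidal, where the ideal has its own unit. Applying (c) to the trivial subgroup of $W_H$ gives $\mathrm{Sp}_{W_H}^{\mathrm{free}}\simeq\mathcal B_H$. This proves the first two equivalences in (1).

For the rest of this section and in §5, $\chi$ is any separating function with values in $[n]$.

**Proposition 3.** *The counit $\Phi_jR_j\to\mathrm{id}$ is an equivalence, and $\Phi_iR_j=0$ for $i<j$.*

*Proof.* Let $Y\in\mathcal B_j$, let $\chi(H)\le j$, and put
$$Z=\prod_{\chi(K)=j,\ (K)\ne(H)}R_KY_K .$$
Since $C_H$ is dualizable, tensoring with it preserves products. So $C_H\otimes Z=0$ by $(*)$ and Lemma 2(b). As $\Phi^HC_H\ne0$, we get $\Phi^HZ=0$.

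If $\chi(H)<j$, then $Z=R_jY$, which gives the second claim. If $\chi(H)=j$, then $R_jY=R_HY_H\times Z$, and Lemma 2(a) gives the first. ∎

*Proof of (3a).* Let $\mathrm{Sp}_G^{\ge i}$ consist of the spectra supported where $\chi\ge i$. Thus $\mathrm{Sp}_G^{\ge0}=\mathrm{Sp}_G$ and $\mathrm{Sp}_G^{\ge n+1}=0$.

By $(*)$, $\mathrm{Sp}_G^{\ge i}$ is the common kernel of the functors $C_H\otimes-$ with $\chi(H)<i$. It is therefore presentable and closed under limits and colimits. So the inclusion $\mathrm{Sp}_G^{\ge i+1}\subseteq\mathrm{Sp}_G^{\ge i}$ has both adjoints. This subcategory is the kernel of $\Phi_i\colon\mathrm{Sp}_G^{\ge i}\to\mathcal B_i$, which has the fully faithful right adjoint $R_i$ by Proposition 3. Hence $\mathrm{Sp}_G^{\ge i}$ is a recollement of $\mathcal B_i$ and $\mathrm{Sp}_G^{\ge i+1}$, in the sense of [Lu, Definition A.8.1]. ∎

## 5. The cube

This section is formal. It is a version of the fracture cube argument of Antolín-Camarena and Barthel [ACB], to whom the computation in Step 2 is due.

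Identify $\mathcal B_i$ with its image under $R_i$, and put $L_i=R_i\Phi_i$. By Proposition 3, the $L_i$ are exact localizations with $L_i\mathcal B_j=0$ for $i<j$. They jointly detect equivalences. Set $\max\varnothing=-1$ and $\mathcal B_{-1}=\mathrm{Sp}_G$.

For an upward closed collection $U$ of subsets of $[n]$, let $\mathcal G(U)\subseteq\mathrm{Fun}(U,\mathrm{Sp}_G)$ be the full subcategory of diagrams $F$ such that, for all $T\in U$:

- **(G1)** $F(T)\in\mathcal B_{\max T}$;
- **(G2)** $F(T)\to F(T\cup\{j\})$ is an $L_j$-equivalence whenever $j>\max T$.

Let $P$ be the poset of nonempty subsets of $[n]$, and let $U_S=\{T:S\subseteq T\subseteq[n]\}$.

**Step 1.** *Restriction $\mathcal G(U_S)\to\mathrm{Fun}(I_S,\mathcal B_{\max S})$ is an equivalence. In particular, $\mathcal G(U_\varnothing)\simeq\mathrm{Sp}_G$.*

Put $U^j=\{T\in U_S:\max T\le j\}$. Then $U^{\max S}=I_S$, and $U^j\cong U^{j-1}\times[1]$ for $j>\max S$. Extending $F$ from $U^{j-1}$ to $U^j$ subject to (G1) and (G2) means giving a map $F\to F'$ that exhibits $F'$ as the localization $L_jF$. The category of such localization arrows is equivalent to the category of their sources. Now induct on $j$.

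**Step 2.** *Restriction $\mathcal G(U_\varnothing)\to\mathcal G(P)$ is an equivalence.*

Let $F\in\mathcal G(P)$. The fibre of the projection $\lim_PF\to F(\{i\})$ is the finite limit
$$\lim_{T\in P,\ i\notin T}\operatorname{fib}\big(F(T)\to F(T\cup\{i\})\big).$$
The functor $L_i$ kills every term. For $\max T<i$ this is (G2). For $\max T>i$, both objects lie in $\mathcal B_{\max T}$, which $L_i$ kills. So the projection is an $L_i$-equivalence.

An extension of $F$ to the full cube lies in $\mathcal G(U_\varnothing)$ exactly when $F(\varnothing)\to F(\{i\})$ is an $L_i$-equivalence for every $i$. By the above, this says that $F(\varnothing)\to\lim_PF$ is an $L_i$-equivalence for every $i$, that is, an equivalence. Thus $\mathcal G(U_\varnothing)$ consists precisely of the limit cones on objects of $\mathcal G(P)$.

**Step 3.** *$\mathcal G(P)\simeq\lim_{S\in P}\mathcal G(U_S)$, where the maps are restrictions.*

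The nerve of $P$ is the union of the nerves of the $U_{\{i\}}$, whose intersections are the nerves of the $U_S$. Inclusions of simplicial sets are cofibrations in the Joyal model structure, so this union is a homotopy colimit. Hence
$$\mathrm{Fun}(P,\mathrm{Sp}_G)\simeq\lim_{S\in P}\mathrm{Fun}(U_S,\mathrm{Sp}_G).$$
Each instance of (G1) or (G2) concerns one vertex or edge, which lies in some $U_{\{i\}}$. So the equivalence restricts as claimed.

*Proof of (3c).* The three steps give
$$\mathrm{Sp}_G\simeq\mathcal G(P)\simeq\lim_{S\in P}\mathrm{Fun}(I_S,\mathcal B_{\max S}).$$
Proposition 4 below replaces each $\mathcal B_H$ by $\mathrm{Tors}(W_H)$. ∎

Step 1 also describes the edge $S\to S\cup\{j\}$ of this cube. If $j<\max S$, it is restriction to a face. If $j>\max S$, it sends $F$ to the diagram
$$T\cup\{i_1,\dots,i_r,j\}\longmapsto L_jL_{i_r}\cdots L_{i_1}F(T),$$
where $T\in I_S$ and $\max S<i_1<\dots<i_r<j$. The maps come from $F$ and the units of the localizations. These are the functors of [BBG, §6].

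*Proof of (3b).* The full subcategory
$$\mathcal E=\{(X,i):X\in\mathcal B_i\}\subseteq\mathrm{Sp}_G\times[n]$$
is a locally cocartesian fibration over $[n]$, that is, a left-lax diagram. An edge $(X,i)\to(X',j)$ is locally cocartesian exactly when $X\to X'$ is an $L_j$-equivalence. So the transition functors are $\Phi_jR_i$.

By definition ([AMR, Appendix A], [Sh, §1]), the right-lax limit consists of the lifts $P\to\mathcal E$ of $\max\colon P\to[n]$ that send each edge $T\to T\cup\{j\}$ with $j>\max T$ to a locally cocartesian edge. This is exactly $\mathcal G(P)$. ∎

## 6. The algebraic model

The next result completes (1). It is due to Greenlees and Shipley [GS], and we use their formality argument. The Morita argument is in the style of [MNN, §7] and [He].

**Proposition 4.** *For every compact Lie group $W$ there is a symmetric monoidal equivalence $\mathrm{Tors}(W)\simeq\mathrm{Fun}(BW,D(\mathbb Q))$.*

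*Proof.* Put $N=W_e$, $\pi=W/N$ and $A=H^*(BN)$. By the theorems of Borel and Maschke, $A=\mathrm{Sym}(V)$ for a finite-dimensional $\pi$-invariant graded subspace $V$ in positive even degrees.

Let $D(A[\pi])$ be the derived category of all dg $A[\pi]$-modules, and let $k=A[\pi]\otimes_A\mathbb Q=\mathbb Q[\pi]$. The Koszul resolution of $\mathbb Q$ shows that $k$ is compact. We identify both sides with the localizing subcategory $\mathrm{Loc}(k)\subseteq D(A[\pi])$.

*Formality.* The cochains $\mathbb Q^{hN}$ on $BN$ form a commutative algebra in $\mathrm{Fun}(B\pi,D(\mathbb Q))=D(\mathbb Q[\pi])$, with cohomology $A$. Since $\mathbb Q[\pi]$ is semisimple, the inclusion $V\subseteq A$ lifts to a map $V\to\mathbb Q^{hN}$. The induced algebra map $A=\mathrm{Sym}(V)\to\mathbb Q^{hN}$ is an equivalence. So the adjunction between inflation and $N$-homotopy fixed points lifts to
$$\lambda\colon D(A[\pi])\rightleftarrows\mathrm{Fun}(BW,D(\mathbb Q)):\rho,\qquad \lambda M=\mathbb Q\otimes_AM,\quad\rho Y=Y^{hN},$$
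with $\lambda$ symmetric monoidal. Forgetting the action of $\pi$ and restricting to $N$ gives the same adjunction for $N$.

*The topological side.* Let $Y=(W_+)^\vee$. The manifold $W$ has a translation-invariant framing, so Atiyah duality gives $Y\simeq\Sigma^{-\dim W}W_+$. Thus $Y$ is a compact generator.

The cohomology of $\rho Y$ is $H^*(W/N)$, the regular representation of $\pi$ in degree $0$. This forces $\rho Y\simeq k$. Indeed, represent $\rho Y$ by a dg module $M$ and choose a $\pi$-invariant complement $C$ to the boundaries in $M^0$. Then $C\oplus M^{>0}$ is a dg submodule quasi-isomorphic to $M$. A $\pi$-linear retraction of $C$ onto its cycles gives a quasi-isomorphism from this submodule to $k$.

The counit $\lambda\rho Y\to Y$ is an equivalence. To check this we may restrict to $N$, where the counit is an equivalence on the unit $\mathbb Q$. Since $BN$ is simply connected and $H^*(W)$ is finite-dimensional, the Postnikov tower builds $Y|_N$ from finitely many shifts of $\mathbb Q$. The claim follows.

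Hence $\lambda k\simeq Y$, and by adjunction $\mathrm{map}(k,k)\to\mathrm{map}(\lambda k,\lambda k)$ is an equivalence. So $\lambda\colon\mathrm{Loc}(k)\to\mathrm{Fun}(BW,D(\mathbb Q))$ preserves colimits and carries a compact generator fully faithfully to a compact generator. It is therefore an equivalence. It is symmetric monoidal for $\otimes_A^{\mathbb L}$, because $\mathrm{Loc}(k)$ is a tensor ideal.

*The algebraic side.* A dg torsion module is the filtered union of its finite-dimensional dg submodules. Filtering by degree builds each of these from shifts of summands of $k$. So inclusion defines a functor $\mathrm{Tors}(W)\to\mathrm{Loc}(k)$. We construct an inverse.

Let $A\otimes\Lambda\otimes A\to A$ be the Koszul bimodule resolution, where $\Lambda$ is the exterior algebra on a shift of $V$. It is $\pi$-equivariant and is a homotopy equivalence of left dg $A$-modules. So there is a natural quasi-isomorphism
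$$M\longrightarrow JM=\mathrm{Hom}_A(A\otimes\Lambda\otimes A,\,M).$$
The torsion submodule of $JM$ is $J'M=(\Lambda\otimes A)^*\otimes M$, where $*$ denotes the graded dual. The finite filtration by exterior degree shows that $J'$ preserves quasi-isomorphisms. It also preserves sums and cones.

Since $J'k=Jk$, the inclusion $J'M\to JM$ is a quasi-isomorphism for every $M\in\mathrm{Loc}(k)$. If $M$ is torsion, then $M\to JM$ factors through $J'M$, giving a natural quasi-isomorphism $M\to J'M$ of torsion modules. Thus $J'$ induces the inverse. ∎

This completes the reconstruction from algebraic local factors for every separating function, in particular for dimension and for rank.

## 7. Dispersions

It remains to prove (2) and to show that every finite dispersion is separating.

The Balmer spectrum is the set of prime thick tensor ideals of finite $G$-spectra [Ba]. We give it the constructible topology. This is the compact Hausdorff topology generated by the sets $\{\mathfrak p:C\in\mathfrak p\}$ and their complements. Following [BBG, §2], a *finite dispersion* is a function $\chi$ from this space to some $[n]$ such that:

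- **(D1)** $\mathfrak q\subsetneq\mathfrak p$ implies $\chi(\mathfrak q)<\chi(\mathfrak p)$;
- **(D2)** if $\mathfrak p$ is a non-isolated point of a closed set $Z$, then $\chi(\mathfrak q)<\chi(\mathfrak p)$ for some $\mathfrak q\in Z$.

We use one more general fact, the existence of finite localizations [BF, Theorem 4.1]: for every thick tensor ideal $\mathfrak p$ of finite spectra, there is a spectrum $f$ with
$$\mathfrak p=\{C\text{ finite}:C\otimes f=0\}.$$
The first assertion below is due to Greenlees [G1]; Lemma 1 gives a quick proof.

**Proposition 5.** *The assignment $(H)\mapsto\mathfrak p_H=\{C\text{ finite}:\Phi^HC=0\}$ is a bijection onto the Balmer spectrum. Under it, the finite dispersions are exactly the separating functions.*

*Proof.* Each $\mathfrak p_H$ is prime, by the formula for the support of a tensor product. Let $C_H$ be the spectra of Lemma 1 for dimension. If $(H)\ne(K)$ and $\dim H\le\dim K$, then $C_H\in\mathfrak p_K\setminus\mathfrak p_H$. This proves injectivity.

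Given a prime $\mathfrak p$, take $f\neq0$ as above, and choose $(H)\in\operatorname{supp}f$ of least dimension. Then $\operatorname{supp}(C_H\otimes f)=\{(H)\}$, so $C_H\notin\mathfrak p$. Since $\mathfrak p$ is prime,
$$C\in\mathfrak p\iff C\otimes C_H\otimes f=0\iff\Phi^HC=0 .$$
Thus $\mathfrak p=\mathfrak p_H$.

Now let $\chi$ be separating, with spectra $C_H$ as in $(*)$. The set $\{\mathfrak q:C_H\notin\mathfrak q\}$ is an open neighbourhood of $\mathfrak p_H$ that contains every $\mathfrak q\subseteq\mathfrak p_H$. At all its other points, $\chi$ is smaller than $\chi(H)$. This gives (D1) and (D2).

Conversely, let $\chi$ be a finite dispersion. By induction on $i$, the set $Z_i=\{\chi\ge i\}$ is closed: by (D2) its points with $\chi=i$ are isolated in it, and removing them leaves $Z_{i+1}$. So if $\chi(H)=i$, the set $Z=Z_i\setminus\{\mathfrak p_H\}$ is compact.

By (D1), each $\mathfrak q\in Z$ contains a finite spectrum outside $\mathfrak p_H$. By compactness, there are finitely many spectra outside $\mathfrak p_H$ such that each $\mathfrak q\in Z$ contains one of them. Their tensor product lies in every $\mathfrak q\in Z$ but not in $\mathfrak p_H$, so it satisfies $(*)$. ∎

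Proposition 5 and Lemma 1 give (2). Proposition 5 also shows that §§4–5 apply to every finite dispersion, including the Thomason height of [BBG]. The Theorem is proved. ∎
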